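\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sig}{\Sigma_1^\mu}
\newcommand{\cl}[1]{\mathrm{#1}}

\title{Asynchronous Distributed Automata:\\
A Myhill--Nerode Proof of the Mu-Fragment Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reiter proved that, on finite directed graphs, the least fixpoint fragment of the backward $\mu$-calculus is effectively equivalent to quasi-acyclic asynchronous distributed automata, with or without message loss. We give a shorter, self-contained proof. Its hard direction uses asynchrony just once, to slow down one part of a network while the rest runs synchronously. This shows that nodes fall into finitely many Myhill--Nerode classes. A least fixpoint then detects acceptance by ruling out all the rejecting classes. One additional paragraph removes the assumption of quasi-acyclicity, which answers a question of Reiter.
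\end{abstract}

\section{Introduction}

A node in a computer network learns about the network only through the messages of its neighbors. A modal formula inspects a graph in much the same way, one edge at a time. The analogy becomes exact for \emph{distributed automata}, in which all nodes run the same finite-state machine and each node updates its state from the set of states sent by its incoming neighbors.

Hella et al.~\cite{Hella} showed that such algorithms correspond to backward modal logic when they run for a constant number of rounds. Kuusisto~\cite{Kuusisto} went on to study unbounded running times. On finite graphs, his synchronous automata can evaluate every formula of the \emph{backward $\mu$-fragment}, which adds unnegated least fixpoints to backward modal logic. They can also exploit their common clock to recognize properties outside this logic \cite[Prps.~6 and~7]{Kuusisto}. Reiter~\cite{Reiter} obtained an exact match by imposing two conditions. Acceptance must be independent of the speeds of nodes and messages, and the automaton must be \emph{quasi-acyclic}, meaning that it cannot return to a state it has left. He left open whether the second condition is needed.

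The only earlier proof of this characterization that we know of is Reiter's (see also \cite[Ch.~4]{Thesis}). Most of it concerns the translation from automata to logic. His formula collects the sequences of states that a node might traverse, guided by an inductively defined relation between sets of such sequences and single ones. Every sequence collected must then be realized by an actual run. This takes one induction to count copies of neighbors and schedule their message buffers, and another to assemble a bisimilar graph together with a timing.

The proof given here avoids that scheduling problem. Call two nodes equivalent if either can replace the other as an input to a further network without affecting acceptance. Slowing down an input does not affect acceptance. Hence, for a quasi-acyclic automaton, the class of a node is determined by the list of states it visits, and there are finitely many classes. Our formula starts by regarding all classes as possible and eliminates those that do not fit the neighborhood. Its correctness is a short induction about synchronous runs alone. Finally, the formula can be computed because it is determined by its values on small graphs. In this whole translation, no buffer ever holds more than one message.

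The same argument applies without quasi-acyclicity once the single slowed input is replaced by several delayed copies of it. This settles Reiter's question, to which we know of no earlier answer. What we give up is efficiency: we find the formula by exhaustive search, whereas Reiter constructs it directly.

Several ingredients are borrowed, although we prove everything we use. Equivalence under all contexts is the idea behind the Myhill--Nerode theorem. Our use of it is modeled on the classical fact that an open or closed set of infinite words with finitely many left quotients is regular (see Staiger~\cite{Staiger}). The classes form a finite transition table of the kind that Bonet~\cite{Bonet} uses, under different hypotheses, to translate graph neural networks into logic. Copying subgraphs and pausing them are devices from~\cite{Reiter}. The clauses of our formula are dual to the cover modality~\cite{JW}, which also appears in~\cite{Reiter}, and Lemma~\ref{lem:small} is an elementary case of the small model property of the $\mu$-calculus~\cite{Kozen,SE}.

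Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:main} states the theorem. Sections~\ref{sec:easy} and~\ref{sec:hard} contain the two translations, of which the second is the new one.

\section{Preliminaries}
\label{sec:prelim}

We use the model of~\cite{Reiter}. Let $\N=\{0,1,2,\dots\}$ and fix a number $\ell\in\N$ of label bits. A \emph{digraph} $G=(V,E,\lambda)$ has a finite nonempty node set $V$, edges $E\subseteq V\times V$, and a labeling $\lambda\colon V\to\{0,1\}^\ell$. The set of \emph{incoming neighbors} of $v$ is $\In(v)=\{u : uv\in E\}$. A \emph{pointed digraph} is a pair $(G,v)$ with $v\in V$, and we call $v$ its \emph{root}.

\begin{definition}[Distributed Automaton]
An \emph{automaton} $A=(Q,\delta_0,\delta,F)$ consists of a finite state set $Q$, maps $\delta_0\colon\{0,1\}^\ell\to Q$ and $\delta\colon Q\times2^Q\to Q$, and accepting states $F\subseteq Q$. A \emph{trace} is a nonempty word $q_1\dots q_r$ over $Q$ in which each $q_{i+1}$ differs from $q_i$ and equals $\delta(q_i,S_i)$ for some $S_i\subseteq Q$. An automaton with finitely many traces is \emph{quasi-acyclic}.
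\end{definition}

A \emph{timing} of $G$ declares some nodes and edges \emph{active} in each step $t=1,2,\dots$, so that every node and every edge is active infinitely often. It is \emph{lossless} if an edge is active only when its target is. In the \emph{synchronous} timing, which is lossless, everything is always active.

\begin{definition}[Asynchronous Run]
In the \emph{run} of $A$ on $G$ under a given timing, each node holds a state and each edge holds a nonempty queue of states, its \emph{buffer}. At time $0$, node $v$ is in state $\delta_0(\lambda(v))$, and this state is the sole entry of each buffer leaving $v$. Step $t$ leads from time $t-1$ to time $t$ in three stages.
\begin{enumerate}
\item Each active node changes its state $q$ to $\delta(q,S)$, where $S$ is the set of front entries of its incoming buffers.
\item The resulting state of each node is appended to each of its outgoing buffers, unless it is already the last entry there.
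\item Each active edge deletes its front entry, unless that is its only entry.
\end{enumerate}
\end{definition}

The following is immediate by induction on time.
\begin{equation}
\parbox{0.85\textwidth}{If an edge is active whenever its source is, then at every time its buffer consists of just the current state of its source.}
\tag{$*$}\label{eq:buffer}
\end{equation}

We say that $A$ \emph{accepts} $(G,v)$ under a timing if $v$ is in a state of $F$ at some time of the run. When no timing is mentioned, the synchronous one is meant. The automaton is \emph{asynchronous} if on each pointed digraph all timings give the same verdict, and \emph{lossless-asynchronous} if all lossless timings do. The sets of pointed digraphs accepted by such automata form the classes $\cl{AA}$ and $\cl{LA}$, respectively. Allowing only quasi-acyclic automata gives $\cl{QAA}$ and $\cl{QLA}$.

A formula of the \emph{backward $\mu$-fragment} has the form $\varphi=\mu(X_0,\dots,X_{k-1}).(\varphi_0,\dots,\varphi_{k-1})$. The \emph{body} $\varphi_j$ of each variable $X_j$ is generated by the grammar
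\[
\theta ::= \bot \mid \top \mid P_i \mid \neg P_i \mid X_j \mid \theta\vee\theta \mid \theta\wedge\theta \mid \Diamond\theta \mid \Box\theta
\qquad (0\le i<\ell,\ 0\le j<k).
\]
A \emph{valuation} $U$ assigns a set of variables to each node. At node $v$, the constant $P_i$ holds if bit $i$ of $\lambda(v)$ is $1$, and $X_j$ holds if $X_j\in U(v)$. Both modalities look backward: $\Diamond\theta$ and $\Box\theta$ say that $\theta$ holds at some, respectively every, node of $\In(v)$. Empty disjunctions and conjunctions stand for $\bot$ and $\top$.

The operator
\[
f_\varphi(U)(v)=\{X_j : \varphi_j \text{ holds at $v$ under $U$}\}
\]
is monotone for pointwise inclusion. Its \emph{approximants}, given by $U_0(v)=\emptyset$ and $U_{n+1}=f_\varphi(U_n)$, therefore increase and reach a fixpoint $U_\infty$ after finitely many steps. By induction on $n$, this \emph{least fixpoint} is contained in every $U$ with $f_\varphi(U)\subseteq U$. We say that $(G,v)$ \emph{satisfies} $\varphi$ if $X_0\in U_\infty(v)$, and write $\Sig$ for the class of sets of pointed digraphs definable in this way. Formulas and automata are \emph{equivalent} if they specify the same set.

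\section{Main result}
\label{sec:main}

The first two equalities below are Reiter's theorem. The last two show that quasi-acyclicity does not affect expressive power.

\begin{theorem}[$\Sig=\cl{QAA}=\cl{QLA}=\cl{AA}=\cl{LA}$]
\label{thm:main}
On finite digraphs, formulas of the backward $\mu$-fragment, asynchronous automata and lossless-asynchronous automata can be effectively translated into one another. This holds both with and without the requirement that the automata be quasi-acyclic.
\end{theorem}

\begin{proof}
By definition, $\cl{QAA}\subseteq\cl{QLA}\subseteq\cl{LA}$ and $\cl{QAA}\subseteq\cl{AA}\subseteq\cl{LA}$, with no change of automaton. Propositions~\ref{prp:easy} and~\ref{prp:hard} give effective translations for $\Sig\subseteq\cl{QAA}$ and $\cl{LA}\subseteq\Sig$.
\end{proof}

A reader who wants only Reiter's theorem may take $\Gamma$ to be a singleton in Lemma~\ref{lem:stretch} and skip the last paragraph of the proof of Lemma~\ref{lem:index}.

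\section{Verifying formulas using asynchronous automata}
\label{sec:easy}

In the first translation, each node accumulates facts that it has verified. This is the construction of Kuusisto~\cite[Prp.~7]{Kuusisto} and Reiter~\cite{Reiter}, except that we store all subformulas and so need no normal form.

\begin{proposition}[$\Sig\subseteq\cl{QAA}$]
\label{prp:easy}
From a formula $\varphi$ of the backward $\mu$-fragment, one can compute an equivalent automaton that is quasi-acyclic and asynchronous.
\end{proposition}

\begin{proof}
Let $\Theta$ consist of the variables of $\varphi$ and all subformulas of its bodies. The states are the subsets of $\Theta$, and those containing $X_0$ are accepting. The initial state $\delta_0(x)$ consists of the formulas $\top$, $P_i$, $\neg P_i$ in $\Theta$ that are true for the label $x$. The state $\delta(q,S)$ is $q$ together with the following members of $\Theta$:
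\begin{itemize}
\item $\theta\vee\theta'$ if $q$ contains $\theta$ or $\theta'$, and $\theta\wedge\theta'$ if it contains both;
\item $\Diamond\theta$ if some member of $S$ contains $\theta$, and $\Box\theta$ if all members do;
\item $X_j$ if $q$ contains $\varphi_j$.
\end{itemize}
States only grow, so the automaton is quasi-acyclic. Fix a digraph and any timing, and let $q_v$ be the state in which $v$ eventually stays. It suffices to show that $X_0\in q_v$ if and only if $X_0\in U_\infty(v)$.

By induction on time, every formula that enters the state of $v$ holds at $v$ under $U_\infty$. Indeed, a buffer contains only states that its source has held, and each rule preserves truth under a fixpoint. This gives one implication.

For the other, note that once all states are final, every buffer eventually shrinks to the final state of its source. Each node is active again after that, so $q_v=\delta(q_v,\{q_u:u\in\In(v)\})$. Let $U(v)$ be the set of variables in $q_v$. By structural induction, $q_v$ contains every $\theta\in\Theta$ that holds at $v$ under $U$. The last rule then gives $f_\varphi(U)\subseteq U$, and hence $U_\infty\subseteq U$.
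\end{proof}

\section{Ruling out rejection using least fixpoints}
\label{sec:hard}

Fix a lossless-asynchronous automaton $A=(Q,\delta_0,\delta,F)$. We first sort the nodes of all digraphs into finitely many classes (Lemmas~\ref{lem:stretch} and~\ref{lem:index}). These classes will index the variables of our formula, and Lemma~\ref{lem:small} will let us compute it.

The \emph{behavior} $\beta_v\in Q^\omega$ of a node $v$ is its sequence of states in the synchronous run. Let $B$ be the set of all behaviors of nodes in all digraphs. The \emph{view} of a finite set $H\subseteq Q^\omega$ is the sequence of sets $H(t)=\{\beta(t):\beta\in H\}$. An always active node with label $x$ that receives this view goes through the sequence $\alpha=\out_x(H)$ defined by
\[
\alpha(0)=\delta_0(x),\qquad \alpha(t+1)=\delta\bigl(\alpha(t),H(t)\bigr).
\]
In particular, \eqref{eq:buffer} gives
\begin{equation}
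\beta_v=\out_{\lambda(v)}\bigl(\{\beta_u : u\in\In(v)\}\bigr).
\label{eq:sync}
\end{equation}
To \emph{join} finitely many pointed digraphs (possibly none) \emph{under $x$}, take their disjoint union and add a new root with label $x$ and an edge from each old root. The old nodes keep their behaviors. Hence $\out_x(H)\in B$ for every finite $H\subseteq B$.

A \emph{context} is a composition of zero or more maps of the form
\[
\Gamma\mapsto\{\out_x(H\cup\Gamma)\},\qquad\text{where $x\in\{0,1\}^\ell$ and $H\subseteq B$ is finite,}
\]
acting on finite sets $\Gamma\subseteq Q^\omega$. A context $C$ \emph{accepts} $\Gamma$ if some sequence in $C(\Gamma)$ contains a state of $F$. This depends only on $C$ and the view of $\Gamma$. For $\beta,\beta'\in B$, write $\beta\sim\beta'$ if the same contexts accept $\{\beta\}$ and $\{\beta'\}$. Let $K$ be the set of equivalence classes $[\beta]$. Because the identity is a context, each class is either \emph{accepting} (all its members visit $F$) or \emph{rejecting} (none does).

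Since contexts can be composed, $\beta\sim\beta'$ implies $\out_x(H\cup\{\beta\})\sim\out_x(H\cup\{\beta'\})$. Two finite subsets of $B$ that meet the same classes can be listed, with repetitions, as $\beta_1,\dots,\beta_r$ and $\beta'_1,\dots,\beta'_r$ with $\beta_i\sim\beta'_i$. Exchanging one entry at a time shows that the class $[\out_x(H)]$ depends only on $x$ and the set $D=\{[\beta]:\beta\in H\}$. We denote this class by $x\cdot D$.

A \emph{stretching} of an infinite sequence $\beta$ is a sequence $\beta\circ h$, where $h\colon\N\to\N$ is nondecreasing and surjective. In other words, each entry is replaced by one or more copies of itself. The next lemma is our only use of the assumption that $A$ is lossless-asynchronous.

\begin{lemma}
\label{lem:stretch}
If $\Gamma$ is a finite nonempty set of stretchings of $\beta\in B$, then the same contexts accept $\Gamma$ and $\{\beta\}$.
\end{lemma}

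\begin{proof}
This is clear for the identity. Let $C$ apply the maps given by $(x_1,H_1),\dots,(x_r,H_r)$ in this order, with $r\geq1$. For each $\gamma=\beta\circ h_\gamma$ in $\Gamma$, take a copy $G_\gamma$ of a pointed digraph whose root has behavior $\beta$. Join these copies and pointed digraphs for the behaviors in $H_1$ under $x_1$. Join the result and pointed digraphs for $H_2$ under $x_2$, and so on. In the synchronous run, the final root goes through the sequence in $C(\{\beta\})$.

Now make the nodes and edges inside $G_\gamma$ inactive in the steps $t$ with $h_\gamma(t)=h_\gamma(t-1)$, and keep everything else active. This is a timing, since $h_\gamma$ is unbounded. No edge enters $G_\gamma$ from outside, so the timing is lossless, and \eqref{eq:buffer} applies to every edge. The root of $G_\gamma$ now goes through $\gamma$, so the final root goes through the sequence in $C(\Gamma)$. The two timings give the same verdict at that root.
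\end{proof}

\begin{lemma}
\label{lem:index}
One can compute from $A$ a number $m$ with $|K|\le m$. The number of traces will do if $A$ is quasi-acyclic, and $4^{|Q|^2}$ will do in general.
\end{lemma}

\begin{proof}
The \emph{shape} of an eventually constant sequence is the finite word obtained by collapsing each maximal block of equal entries to one entry. Two sequences of the same shape have a common stretching: extend each finite block to the greater of its two lengths. If $A$ is quasi-acyclic, then every behavior is eventually constant and its shape is a trace. By Lemma~\ref{lem:stretch}, behaviors with a common stretching are equivalent. This proves the first bound.

In general, a behavior $\beta$ is ultimately periodic, because a synchronous run is deterministic and has finitely many configurations. So there is an $N$ such that successive occurrences of any one state in $\beta$ are at most $N$ positions apart. Let $\Gamma_\beta$ consist of the stretchings $t\mapsto\beta(\max(t-d,0))$ for $0\le d\le N$. A state $q$ belongs to $\Gamma_\beta(t)$ exactly when $t$ lies in $\bigcup_{i:\,\beta(i)=q}[i,i+N]$, and this union is an interval. Thus each state enters the view at most once and leaves it at most once, and $\beta(0)$ is present from the start. The view therefore has a shape of length at most $2|Q|$ over the alphabet $2^Q$. Padding with the last letter shows that there are at most $(2^{|Q|})^{2|Q|}=4^{|Q|^2}$ such shapes. If the views of $\Gamma_\beta$ and $\Gamma_{\beta'}$ have the same shape, choose $h$ and $h'$ that stretch them to the same sequence. Then $\{\gamma\circ h:\gamma\in\Gamma_\beta\}$ and $\{\gamma\circ h':\gamma\in\Gamma_{\beta'}\}$ are sets of stretchings of $\beta$ and $\beta'$ with the same view, and Lemma~\ref{lem:stretch} gives $\beta\sim\beta'$.
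\end{proof}

For effectiveness we need one fact about the logic. Call a formula $\varphi$ \emph{flat} if in its bodies modalities are not nested, every variable lies under a modality, and no constant $P_i$ does. Then $f_\varphi(U)(v)$ is determined by $\lambda(v)$ and the set $\{U(u):u\in\In(v)\}$, in the same way in every digraph.

\begin{lemma}
\label{lem:small}
Two flat formulas with $k$ variables each are equivalent if they agree on all pointed digraphs with at most $4^k$ nodes.
\end{lemma}

\begin{proof}
Suppose that $(G,v)$ satisfies $\varphi$ but not $\psi$. Let $U_n$ be the approximants of $f_\varphi$ on $G$, and let $Z$ be the least fixpoint of $f_\psi$. We build a digraph $G'$ whose nodes are the at most $4^k$ pairs $(U_n(w),Z(w))$ with $n\in\N$ and $w\in V$. For each such pair $p$, choose a representative $(n_p,w_p)$ with $n_p$ minimal. Give $p$ the label $\lambda(w_p)$ and the incoming neighbors
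\[
\bigl(U_{\max(n_p-1,\,0)}(u),\,Z(u)\bigr)\qquad\text{for } u\in\In(w_p).
\]
By flatness, the second components form a fixpoint of $f_\psi$ on $G'$, so they contain the least one. The first components are contained in the least fixpoint $L$ of $f_\varphi$ on $G'$, by induction on $n_p$. Indeed, if $n_p=0$, the first component of $p$ is empty. Otherwise the induction hypothesis applies to all incoming neighbors of $p$, so flatness and monotonicity give $U_{n_p}(w_p)\subseteq f_\varphi(L)(p)=L(p)$. Hence the node $(U_\infty(v),Z(v))$ of $G'$ satisfies $\varphi$ but not $\psi$.
\end{proof}

We can now write down the formula and complete the proof of Theorem~\ref{thm:main}.

\begin{proposition}[$\cl{LA}\subseteq\Sig$]
\label{prp:hard}
From a lossless-asynchronous automaton $A$, one can compute an equivalent formula of the backward $\mu$-fragment.
\end{proposition}

\begin{proof}
Besides $X_0$, we use a variable $X_c$ for each $c\in K$, to be read as ``class $c$ has been ruled out''. The following formula rules out that a node has label $x$ and that the classes of its incoming neighbors form the set $D\subseteq K$:
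\[
\rho_{x,D}\;=\;\bigvee_{x(i)=1}\neg P_i\;\vee\bigvee_{x(i)=0}P_i\;\vee\;\bigvee_{d\in D}\Box X_d\;\vee\;\Diamond\bigwedge_{d\in D}X_d .
\]
Let $\varphi$ be the flat formula in which $X_c$ and $X_0$ have the bodies
\[
\varphi_c=\bigwedge_{(x,D):\ x\cdot D=c}\rho_{x,D}
\qquad\text{and}\qquad
\varphi_0=\bigwedge_{c\text{ rejecting}}\varphi_c .
\]

Fix a digraph, and let $W_n(v)=\{c\in K : X_c\notin U_n(v)\}$ be the set of classes that survive at $v$ in the $n$-th approximant. Then $W_0(v)=K$, and $W_{n+1}(v)$ consists of the classes $\lambda(v)\cdot D$ such that
\begin{equation}
D\subseteq\bigcup_{u\in\In(v)}W_n(u)
\qquad\text{and}\qquad
D\cap W_n(u)\neq\emptyset\ \text{ for all } u\in\In(v).
\label{eq:cover}
\end{equation}
Moreover, $v$ satisfies $\varphi$ exactly if some $W_{n+1}(v)$ contains no rejecting class. We claim that for all $n$ and $v$:
\begin{enumerate}
\item[(a)] $[\beta_v]\in W_n(v)$;
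\item[(b)] every class in $W_n(v)$ has a member that agrees with $\beta_v$ at all times $t<n$.
\end{enumerate}
Both statements are trivial for $n=0$. Assume them for $n$. The set $D=\{[\beta_u]:u\in\In(v)\}$ satisfies~\eqref{eq:cover}, and $\lambda(v)\cdot D=[\beta_v]$ by~\eqref{eq:sync}. This proves (a) for $n+1$. For (b), let $D$ be any set satisfying~\eqref{eq:cover}. For each $u\in\In(v)$ and each $d\in D\cap W_n(u)$, choose a member of $d$ that agrees with $\beta_u$ before time $n$, and let $H$ be the set of chosen behaviors. By the first half of~\eqref{eq:cover}, their classes form exactly the set $D$, so $\out_{\lambda(v)}(H)$ lies in $\lambda(v)\cdot D$. By the second half, $H$ has the same view as $\{\beta_u:u\in\In(v)\}$ before time $n$. So $\out_{\lambda(v)}(H)$ agrees with $\beta_v$ before time $n+1$, as required.

If $A$ does not accept at $v$, then by (a) the rejecting class $[\beta_v]$ survives forever. If $v$ is in an accepting state at time $t$, then by (b) every class in $W_{t+1}(v)$ is accepting. Hence $\varphi$ is equivalent to $A$.

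It remains to compute such a formula. Take $m$ from Lemma~\ref{lem:index}. After adding unused variables with body $\bot$, we may assume that $\varphi$ has exactly $m+1$ variables. Enumerate the flat formulas with $m+1$ variables, and output the first that agrees with $A$ on all pointed digraphs with at most $4^{m+1}$ nodes. This test is decidable, since a synchronous run on $s$ nodes repeats a configuration within $|Q|^s$ steps. The search ends because $\varphi$ passes the test. By Lemma~\ref{lem:small}, the output is equivalent to $\varphi$, and therefore to $A$.
\end{proof}

\end{document}
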